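\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate}
\title{Approximately fibering over an aspherical manifold by one surgery problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\NWh}{NWh}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfWh}{\mathbf{Wh}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
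\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation=\c@theorem\makeatother

\begin{document}

\begin{abstract}
Farrell, L\"uck and Steimle proved that, under hypotheses on the fundamental group of an aspherical manifold $B$, a map $M\to B$ is homotopic to a Manifold Approximate Fibration exactly when its tight torsion vanishes. We give a simpler proof, with no stabilization by tori and no descending induction. It solves one bounded surgery problem on $M\times[0,\infty)$, whose obstruction group is zero, and applies Quinn's End Theorem once.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Manifold Approximate Fibrations}

A map to a compact metric space $B$ is an \emph{$\eps$-fibration} if every homotopy lifting problem for it can be solved with the prescribed initial lift and with error at most $\eps$ in $B$. It is an \emph{approximate fibration} if this holds for all $\eps>0$, see~\cite{CD}. If in addition source and target are closed topological manifolds, it is a \emph{Manifold Approximate Fibration} (MAF).

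As in~\cite{FLS}, we fix a map $p\colon M\to B$ with the following properties:
\begin{enumerate}[(i)]
\item $M$ is a closed connected topological manifold;
\item $B$ is a closed aspherical PL manifold;
\item the homotopy fiber of $p$ is homotopy equivalent to a finite complex;
\item $p$ maps $\Gamma=\pi_1(M)$ onto $\pi=\pi_1(B)$.
\end{enumerate}

\subsection{The tight torsion}

Let $\NWh(p)$ be the cokernel of the assembly map $H_1^\pi(\wt B;\bfWh(p))\to\Wh(\Gamma)$. Up to homotopy, $p$ is a homotopy equivalence $u$ from $M$ to a compact ENR, followed by an approximate fibration. The \emph{tight torsion} $N\tau(p)\in\NWh(p)$ is the class of the Whitehead torsion of $u$. Remark~\ref{rem:welldefined} recalls why this definition from~\cite{FLS} makes sense.

\subsection{The main result}

We say that $\pi$ \emph{satisfies FJC} if the Farrell--Jones assembly maps for the family of virtually cyclic subgroups are bijective in $K$-theory and in $L^{\langle-\infty\rangle}$-theory, with coefficients in every additive $\pi$-category (with involution). The cyclic subgroups of $\pi$ are \emph{orientable} if generators of the infinite cyclic subgroups can be chosen so that inclusions and conjugations take chosen generators to positive powers of chosen generators.

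\begin{theorem}[Farrell--L\"uck--Steimle]\label{the:main}
Suppose that $\pi$ satisfies FJC, that its cyclic subgroups are orientable, and that $\dim M\neq4$. Then $p$ is homotopic to a MAF if and only if $N\tau(p)=0$.
\end{theorem}

\begin{corollary}[Hyperbolic and CAT(0)-groups]\label{cor:main}
The same conclusion holds if $\dim M\ne4$ and $\pi$ is either hyperbolic, or a CAT(0)-group that does not contain the Klein bottle group.
\end{corollary}

These are Theorems~0.9 and~0.5 in the arXiv version of~\cite{FLS}. We do not treat the secondary obstructions which that paper defines in the absence of orientability.

\subsection{What becomes simpler}

The proof in~\cite{FLS} first shows that $M\times T^s\to B\times T^s$ is homotopic to a MAF for large $s$. This takes two rounds of surgery over the simplices of $B$, and then a passage to coverings to obtain control over $T^s$. The circles are then removed one at a time, each by the End Theorem and a correction of torsion. This requires FJC and orientability for the groups $\pi\times\IZ^i$.

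The torus is there because FJC concerns $L^{\langle-\infty\rangle}$, whereas surgery needs $L^h$. We close this gap in algebra, before doing any geometry. The cofibers of the assembly maps are the $K$- and $L$-theory of one additive category $\calo$. FJC gives $L^{\langle-\infty\rangle}_*(\calo)=0$, and orientability makes the Tate cohomology of $K_*(\calo)$ vanish. Hence $L^h_*(\calo)=0$. This is the obstruction group for doing surgery on $M\times[0,\infty)$, relative to $M$, until it has arbitrarily good control over $B$ near infinity. The boundary at infinity of the result is a MAF which is $h$-cobordant to $M$.

So all the steps involving $T^s$ disappear. In place of surgery over simplices we use the general obstruction theory of bounded surgery, which involves no hypothesis of asphericity or of Farrell--Jones type. The other main inputs, due to Quinn, Chapman and L\"uck--Steimle, are also inputs of the original proof. No result of~\cite{FLS} is assumed.

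\subsection{Earlier work}

Weinberger~\cite[14.4.4]{Wei} predicted that only Nil-obstructions should occur. Bounded methods were applied to MAFs over non-positively curved manifolds in~\cite{HTW}. Surgery over an open cone followed by the End Theorem is the pattern of the proof of Quinn's resolution theorem by Ferry and Pedersen~\cite{FP}. The description of assembly maps by controlled categories comes from~\cite{PW,CP,BFJR,HP04}, and Section~\ref{sec:vanishing} adapts that standard argument.

From~\cite{FLS} we take the bundle $Y$ below, the comparison of $\bfWh$ with $\bfK$, the detection of the end obstruction by assembly, and the final correction of torsion. Our complex $E$ is a variant of the one built there, following a suggestion of Ferry. The contribution of this note is to prove and use the vanishing of $L^h_*(\calo)$ in place of stabilization and destabilization.

\section{Organization of the proof}\label{sec:organization}

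From now on $\pi$ satisfies FJC and has orientable cyclic subgroups.

\subsection{Notation}

Put $n=\dim M$, $m=\dim B$, $\Lambda=\ker(\Gamma\to\pi)$ and $w=w_1(M)$. All involutions are twisted by $w$. The homotopy fiber of $p$ is $\overline M=\wt M/\Lambda$. Consider the fiber bundle
\[
\widehat p\colon Y=\wt B\times_\Gamma\wt M\longrightarrow B
\]
with fiber $\overline M$. The projection $Y\to M$ is a homotopy equivalence. Its composite with $p$ is homotopic to $\widehat p$, since the two agree on $\pi_1$ and $B$ is aspherical.

Fix a PL triangulation of $B$, and put $Y_\sigma=\widehat p^{-1}(\sigma)$ for a closed simplex $\sigma$. A homotopy invariant functor $\bfE$ from spaces over $Y$ to spectra has an assembly map
\[
\alpha_\bfE\colon\hocolim_\sigma\bfE(Y_\sigma)\longrightarrow\bfE(Y).
\]
We write $H_i(B;\bfE)$ for the homotopy groups of its source. This is Quinn's assembly map for $\widehat p$. It is also the map $H^\pi_*(\wt B;\bfE(p))\to H_*^\pi(\pt;\bfE(p))$ of~\cite{DL}. Indeed, if $S_\sigma$ is the $\pi$-set of lifts of $\sigma$, then $\wt B\simeq\hocolim_\sigma S_\sigma$ equivariantly, and $Y_\sigma\simeq S_\sigma\times_\pi\overline M$ naturally in $\sigma$.

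We apply this to the non-connective $K$-theory $\bfK$ and the $L^{\langle-\infty\rangle}$-theory $\bfL$ of the integral fundamental groupoid, and to the non-connective Whitehead spectrum $\bfWh$.

\subsection{The surgery strategy}

In Section~\ref{sec:cone} we construct a finite complex $E\simeq Y$ over $B$ and a metric on $X=\wt E\times[0,\infty)$ in which $\wt B$ is stretched by the factor $t$ at height $t$. Let $\calo=\calc_{X,\Gamma}(\IZ)$ be the category of equivariant modules and bounded maps over $X$. This and the other terms below are explained in Subsection~\ref{subsec:bounded}.

\begin{theorem}[Duality Theorem]\label{the:duality}
The space $X$ is uniformly simply connected. Together with $\partial X=\wt E\times\{0\}$ it forms a bounded Poincar\'e pair of dimension $n+1$.
\end{theorem}

\begin{theorem}[Vanishing Theorem]\label{the:vanishing}
We have $L^h_k(\calo)=0$ for all $k$.
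\end{theorem}

Bounded surgery and the End Theorem turn these into the following statement, which needs no hypothesis on torsion.

\begin{theorem}[Cobordism Theorem]\label{the:cobordism}
If $n\ge5$, there are an $h$-cobordism $(W;M,N)$ and a map $e\colon W\to B$ such that $e|_M\simeq p$ and $e|_N$ is a MAF.
\end{theorem}

\subsection{Proof of Theorem~\ref{the:main}}

If $p$ is homotopic to a MAF, we can compute $N\tau(p)$ from $u=\id_M$ and get $0$. Conversely, suppose $N\tau(p)=0$. The case $n\le3$ is Section~\ref{sec:low}, so let $n\ge5$.

Take $W$ from Theorem~\ref{the:cobordism} and put $x=\tau(W,M)$. By the duality formula~\cite[\S10]{Mi}, the induced homotopy equivalence $M\to N$ has torsion $x-(-1)^n\overline x$. This element represents $N\tau(p)=0$. The Tate cohomology of $\NWh(p)$ vanishes by Proposition~\ref{pro:assembly}, so
\[
x=z+(-1)^n\overline z+a
\]
with $z\in\Wh(\Gamma)$ and $a$ in the image of the assembly map.

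The double of an $h$-cobordism on $M$ with torsion $-z$ is an $h$-cobordism from $M$ to $M$ with torsion $-z-(-1)^n\overline z$. Attach it to $W$ along $M$, and extend $e$ over it by folding and retracting to $M$. Along $N$ attach an $h$-cobordism $(V;N,N')$ with torsion $-a$ as in Theorem~\ref{the:Quinn}(ii), and extend $e$ by the retraction to $N$. By Lemma~\ref{lem:control}(i) and (ii) we can arrange that $e|_{N'}$ is an $\eps$-fibration, for any given $\eps$.

The union is an $s$-cobordism from $M$ to $N'$, hence a product. So $p$ is homotopic to an $\eps$-fibration, and by Lemma~\ref{lem:control}(iii) to a MAF. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

These groups satisfy FJC by~\cite{BL12,BLR,Weg}. Their cyclic subgroups are orientable by~\cite[Lemmas~8.7 and~8.8]{LS}. \qed

\section{Brief review of controlled topology and bounded surgery}

\subsection{Small equivalences}

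A \emph{$\delta$-homotopy} in a space over $B$ is one whose tracks have diameter less than $\delta$ in $B$. A map between spaces over $B$ is a \emph{$\delta$-equivalence} if it and some homotopy inverse move points by less than $\delta$ in $B$, and both composites are $\delta$-homotopic to the identity. A homotopy equivalence is \emph{controlled} if it is homotopic to a $\delta$-equivalence for every $\delta>0$. When composing a fixed number of such maps we suppress the constant factor in front of $\delta$.

\begin{lemma}\label{lem:control}
Let $r\colon U\to B$ be a map from a compact ANR.
\begin{enumerate}[(i)]
\item For every $\eps$ there is $\delta$, independent of $r$, such that $r$ is an $\eps$-fibration whenever $U$ is $\delta$-equivalent to $Y$.
\item If $r$ is an approximate fibration, then every homotopy equivalence $a\colon U\to Y$ with $\widehat pa\simeq r$ is controlled.
\item For $n\geq5$ there is $\eps>0$ such that every $\eps$-fibration from a closed $n$-manifold to $B$ is homotopic to a MAF.
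\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (ii) and (iii) are due to Chapman, see~\cite[Proposition~2.3]{Ch80} and~\cite{Ch81}.

For (i) it suffices to solve the universal lifting problem, whose parameter space is metric. Let $H$ be the homotopy in $B$, let $h_0$ be the initial lift, and let $a\colon U\to Y$ be a $\delta$-equivalence with inverse $a'$. Join $\widehat pah_0$ to $H_0$ by a small homotopy. Lift this homotopy, followed by $H$, to $Y$, starting at $ah_0$. Apply $a'$, and put the small homotopy from $h_0$ to $a'ah_0$ in front. Finally, compress the two preliminary homotopies into an initial interval on which $H$ is nearly constant.
\end{proof}

\subsection{Quinn's theorems}

We need the following cases of~\cite[1.1, 1.2, 1.4]{Qu}. The effect of assembly on the invariants is described there just before~1.7.

\begin{theorem}[End Theorem and thin $h$-cobordisms]\label{the:Quinn}\
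\begin{enumerate}[(i)]
\item Let $W_0$ be a non-compact manifold of dimension at least $6$ with compact boundary. Let $\varphi\colon W_0\to Y$ be a map, and put $e=\widehat p\varphi$. Suppose that for every $\delta>0$ and every neighborhood $U$ of infinity the following hold:
\begin{enumerate}[(a)]
\item there is a $\delta$-homotopy, supported in $U$, from $\id_{W_0}$ to a map with relatively compact image;
\item there are a neighborhood $U'\subset U$ of infinity and a map $\beta\colon Y\to U$ such that $\varphi\beta$ is $\delta$-homotopic to $\id_Y$, and $\beta\varphi|_{U'}$ is $\delta$-homotopic within $U$ to the inclusion.
\end{enumerate}
(Thus the end of $e$ is tame and onto, with the local fundamental groups of $\widehat p$.) Then there is an obstruction in $H_0(B;\bfWh)$, which assembles to Siebenmann's end obstruction in $\wt K_0(\IZ\Gamma)$. If it vanishes, then $e$ extends to a compact manifold obtained from $W_0$ by adding a boundary at infinity.

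\item Let $N$ be a closed manifold over $B$ of dimension at least $5$ with a controlled equivalence to $Y$. Let $\delta>0$, and let $a$ lie in the image of $H_1(B;\bfWh)\to\Wh(\Gamma)$. Then there is an $h$-cobordism $(V;N,N')$ with torsion $a$ and with a retraction $V\to N$ that restricts to a $\delta$-equivalence $N'\to N$.

\item If two finite polyhedra over $B$ have controlled equivalences to $Y$, then the torsion of the induced equivalence between them lies in that image.
\end{enumerate}
\end{theorem}

\begin{remark}[The tight torsion is well defined]\label{rem:welldefined}
A factorization of $p$ of the required kind exists by Lemmas~\ref{lem:model} and~\ref{lem:control}(i). Every compact ENR receives a cell-like map from a finite polyhedron, and such a map is an approximate fibration with zero torsion~\cite{La}. So two factorizations may be assumed to pass through polyhedra. Lemma~\ref{lem:control}(ii) and Theorem~\ref{the:Quinn}(iii) then show that they give the same class in $\NWh(p)$.
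\end{remark}

\subsection{Bounded surgery}\label{subsec:bounded}

Let $\Gamma$ act freely, properly and isometrically on a proper metric space $X$. An object of $\calc_{X,\Gamma}(\IZ)$ is a $\IZ\Gamma$-module $Q=\bigoplus_{x\in X}Q_x$, where each $Q_x$ is a finitely generated free abelian group, $\gamma Q_x=Q_{\gamma x}$, and each bounded set contains only finitely many $x$ with $Q_x\ne0$. A morphism is a $\IZ\Gamma$-map that moves supports by at most some constant, called a \emph{bound}. The involution is the pointwise dual, twisted by $w$.

Suppose also that $(X,\partial X)$ is a finite-dimensional $\Gamma$-CW pair with cells of uniformly bounded diameter. Cellular chains and finitely supported cochains then form complexes in $\calc_{X,\Gamma}(\IZ)$. We call $(X,\partial X)$ a \emph{bounded Poincar\'e pair} of dimension $k$ if it has a class $[X]\in H^{\mathrm{lf}}_k(X/\Gamma,\partial X/\Gamma;\IZ^w)$ such that
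\[
-\cap[X]\colon C^{k-*}(X)\to C_*(X,\partial X)
\]
and the corresponding map for $\partial X$ are chain equivalences in this category. We call $X$ \emph{uniformly simply connected} if for every $R$ there is $R'$ such that each map $S^0\to X$ or $S^1\to X$ of diameter at most $R$ extends to a disk of diameter at most $R'$.

\begin{theorem}[Bounded surgery]\label{the:surgery}
Let $(X,\partial X)$ be a bounded Poincar\'e pair of dimension $k\ge6$, with $X$ uniformly simply connected and $\partial X/\Gamma$ compact. A proper degree one normal map from a topological $k$-manifold to $(X/\Gamma,\partial X/\Gamma)$ which is a homotopy equivalence on the boundary has an obstruction in $L^h_k(\calc_{X,\Gamma}(\IZ))$.

If the obstruction vanishes, the map is normally bordant, relative to the boundary, to a proper map that is a \emph{bounded} homotopy equivalence. This means that there are a homotopy inverse and homotopies whose tracks, lifted to $X$, have uniformly bounded diameter.
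\end{theorem}

This is the surgery theorem of Ferry--Pedersen~\cite{FP}, in the version for free group actions given by Hambleton--Pedersen~\cite[Section~3]{HP91}. Here $X$ is its own control space.

\section{Assembly maps}

This section contains the only use of the hypotheses on $\pi$.

\begin{proposition}\label{pro:assembly}\
\begin{enumerate}[(i)]
\item The map $\alpha_\bfL$ is an equivalence.
\item The map $\alpha_\bfK$ is injective on homotopy groups. For all $i$, the cokernel $\caln_i$ of $H_i(B;\bfK)\to K_i(\IZ\Gamma)$ satisfies $\widehat H^*(\IZ/2;\caln_i)=0$.
\item The map $H_0(B;\bfWh)\to\wt K_0(\IZ\Gamma)$ is injective, and $\NWh(p)\cong\caln_1$ compatibly with the involutions.
\end{enumerate}
\end{proposition}

\begin{proof}
The coefficients in (i) and (ii) come from an additive $\pi$-category with involution. It is the one generated by the transport groupoid of the $\Gamma$-set $\Gamma/\Lambda$, with $\pi$ acting by right translation; see~\cite{BL10} and~\cite[Section~11]{LS}. Also $\wt B=E\pi$, and $\pi$ is torsionfree. So FJC identifies both maps with the relative assembly maps from the trivial family to the family of virtually cyclic subgroups.

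In $L^{\langle-\infty\rangle}$-theory this relative map is an equivalence for torsionfree groups~\cite[Lemma~4.2]{Lu}. In $K$-theory it is split injective, and under the orientability hypothesis its cokernel has the form $\IZ[\IZ/2]\otimes_\IZ A$, see~\cite[Theorems~0.1 and~0.2]{LS}. This proves (i) and (ii).

For (iii), recall that $\bfWh(U)$ is the cofiber of $U_+\wedge\bfA(\pt)\to\bfA(U)$, where $\bfA$ is non-connective $A$-theory. The first functor preserves homotopy colimits, so $\alpha_\bfWh$ and $\alpha_\bfA$ have the same cofiber. Linearization $\bfA\to\bfK$ is $2$-connected. Hence $\pi_1$ of this cofiber is $\pi_1$ of the cofiber of $\alpha_\bfK$, which is $\caln_1$ by (ii). The surjection $K_1(\IZ\Gamma)\to\caln_1$ therefore factors through $\Wh(\Gamma)$. Both claims now follow from the exact sequence
\[
H_1(B;\bfWh)\to\Wh(\Gamma)\to\caln_1\to H_0(B;\bfWh)\to\wt K_0(\IZ\Gamma).\qedhere
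\]
\end{proof}

\section{The space $X$ and proof of the Duality Theorem~\ref{the:duality}}\label{sec:cone}

\subsection{A finite model}

We construct a free cocompact $\Gamma$-CW complex $P$, a $\Gamma$-map $\psi\colon P\to\wt M$, and a subcomplex $F_\sigma\subset P$ for each simplex $\sigma$ of $\wt B$, such that:
\begin{itemize}
\item $\gamma F_\sigma=F_{\gamma\sigma}$, and $F_\sigma\supset F_\tau$ whenever $\sigma\subset\tau$;
\item $F_\sigma/\Lambda$ is finite, and $\psi$ induces a homotopy equivalence $F_\sigma/\Lambda\to\overline M$.
\end{itemize}
Proceed one orbit of simplices at a time, by decreasing dimension. Given $\sigma$, the complex $L=\bigcup_{\tau\supsetneq\sigma}F_\tau$ is already defined and $L/\Lambda$ is finite. Since $\overline M$ is homotopy finite, a mapping cylinder extends $L/\Lambda\to\overline M$ to a homotopy equivalence from a finite complex. Let $F_\sigma$ be the induced $\Lambda$-covering of this complex, and add its new cells and their $\Gamma$-translates to $P$.

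Put
\[
\wt E=\bigcup_\sigma\sigma\times F_\sigma\subset\wt B\times P,\qquad E=\wt E/\Gamma .
\]
Then $E$ is a finite complex, and $\id\times\psi$ induces a map $j\colon E\to Y$ over $B$.

\begin{lemma}\label{lem:model}
The map $j$ is a $\delta$-equivalence for every $\delta>0$.
\end{lemma}

\begin{proof}
Take a subdivision of $B$ of mesh less than $\delta$. Adding a simplex $\Delta$ to a subcomplex attaches $\Delta\times F_\sigma/\Lambda$ to the part of $E$ over it, along $\partial\Delta\times F_\sigma/\Lambda$. Here $\sigma$ carries a lift of $\Delta$. To the part of $Y$ it attaches $\Delta\times\overline M$ in the same way. By the gluing lemma, $j$ is a homotopy equivalence over every subcomplex. Induction over the skeleta now gives an inverse and homotopies that preserve the preimage of each simplex.
\end{proof}

\subsection{The metric}

Barycentric coordinates embed $\wt B$ in the unit sphere of the $\ell^1$-space on its vertices. Choose a proper $\Gamma$-invariant metric $d_E$ on $\wt E$. On $X=\wt E\times[0,\infty)$ use the proper $\Gamma$-invariant metric
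\[
d\bigl((b,x,t),(b',x',t')\bigr)=d_E\bigl((b,x),(b',x')\bigr)+\|tb-t'b'\|_1 .
\]
We call $t$ the \emph{height}. Two points at distance at most $R$, with $t>0$, satisfy
\begin{equation}\label{eq:height}
|t-t'|\le R,\qquad\|b-b'\|_1\le 2R/t .
\end{equation}

Subdivide the cells $\sigma\times[0,\infty)$ to get a $\pi$-invariant triangulation $\calt$ of $\wt B\times[0,\infty)$, on whose simplices $tb$ varies by at most $1$. For a simplex $\Delta$ of $\calt$, or of a subdivision of $\calt$, put $F_\Delta=F_\sigma$, where $\sigma$ is the smallest simplex containing the projection of $\Delta$ to $\wt B$. The products $\Delta\times c$, with $c$ a cell of $F_\Delta$, give $X$ a cell structure with cells of bounded diameter.

\begin{lemma}[Sliding]\label{lem:slide}
Let $S\subset X$ have diameter at most $R$ and contain a point $(b_1,x_1,t_1)$ with $t_1>2R(m+1)$. Then there are a simplex $\sigma$ of $\wt B$ and a point $b_0\in\sigma$ such that:
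\begin{enumerate}[(i)]
\item $\sigma$ is a face of the carrier of $b$ for every $(b,x,t)\in S$;
\item $S$ deforms in $X$ into $\{b_0\}\times F_\sigma\times\{t_1\}$, along tracks whose diameter is bounded in terms of $R$ alone.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=2R/t_1<1/(m+1)$. Let $\sigma$ be spanned by the vertices at which the coordinate of $b_1$ exceeds $\eta$; there is at least one. Then (i) follows from~\eqref{eq:height}.

Obtain $b_0$ from $b_1$ by deleting the other coordinates and normalizing, so that $\|b_0-b_1\|_1\le2m\eta$. Move $(b,t)$ linearly to $(b_0,t_1)$, keeping $x$ fixed. If $\tau$ is the carrier of $b$, then $(b,x)$ stays in a single cell of $\tau\times F_\tau$. So the track lies in $X$ and has bounded $d_E$-diameter. Along it, $tb$ stays within $R+(2m+1)\eta t_1=(4m+3)R$ of $t_1b_1$.
\end{proof}

It follows that $X$ is uniformly simply connected. A set of diameter at most $R$ either lies in $\wt E\times[0,2R(m+1)]$ or slides into a copy of some $F_\sigma$. These spaces are simply connected and cocompact, under $\Gamma$ and $\Lambda$ respectively, so each is uniformly simply connected. The $F_\sigma$ fall into finitely many $\Gamma$-orbits.

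\subsection{Poincar\'e duality}

We use Gottlieb's theorem~\cite{Go}: if the base, fiber and total space of a fibration are homotopy finite, then the total space is a Poincar\'e complex if and only if base and fiber are. Its fundamental class is then the product of theirs in the Serre spectral sequence. So $\overline M$ is a Poincar\'e complex of dimension $n-m$. For an $m$-disk $D\subset B$, the class $[Y]$ restricts to a fundamental class in
\[
H_n(D\times\overline M,\partial D\times\overline M;\IZ^w)\cong H_{n-m}(\overline M;\IZ^w).
\]

Put $[X]=[E]\times[0,\infty)$. Duality holds on the cocompact space $\partial X$ because $E\simeq M$. For $X$ itself we follow the classical proof by dual cells, keeping track of bounds with the following observation.

\begin{itemize}
\item[$(*)$] Suppose a chain complex in $\calo$ is a sum of blocks, indexed by a poset of finite height, and that its differential $\partial$ is triangular. If the diagonal blocks have contractions, chosen equivariantly and with a common bound, then the complex is contractible in $\calo$.
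\end{itemize}
Indeed, for the sum $s$ of these contractions we have $\partial s+s\partial=1+\nu$ with $\nu$ strictly triangular, hence nilpotent. Then $s(1+\nu)^{-1}$ is a contraction. Its bound depends only on the given bounds and on the height of the poset.

Let $\calt'$ be the barycentric subdivision of $\calt$, with the vertices of each simplex ordered by increasing dimension. Let $X'$ be the corresponding cell structure on $X$. Represent $[X]$ by a locally finite cycle $z=\sum_{\Delta'}\Delta'\times z_{\Delta'}$ of $X'$, where $z_{\Delta'}$ is a $w$-twisted chain of $F_{\Delta'}/\Lambda$. If $\Delta'$ has top dimension, then $z_{\Delta'}$ is a cycle, and it is a fundamental cycle by the statement above.

The duality map is represented by
\[
\Phi\colon C^{n+1-*}(X)\longrightarrow C^{n+1-*}(X')\xrightarrow{\ \cap z\ }C_*(X',\partial X').
\]
The first arrow comes from the last vertex map $\calt'\to\calt$, for an invariant local ordering of $\calt$. The second uses the Alexander--Whitney diagonal of $\calt'$ and an equivariant cellular diagonal of $P$ that respects subcomplexes.

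For $\Delta\in\calt$, let $C(\Delta)$ be the summand of the source spanned by the cells $\Delta\times c$. Let $C'(\Delta)$ be the summand of the target spanned by the cells $\Delta'\times c$ for which $\Delta'$ begins with the barycenter of $\Delta$. These $\Delta'$ are the interior simplices of the dual ball $D(\Delta)$; this is also true when $\Delta$ lies in the boundary. If a front face of a simplex of $\calt'$ maps onto $\Delta$, then the back face lies in $D(\Delta)$. Hence $\Phi$ maps $C(\Delta)$ into $\bigoplus_{\Delta_1\supset\Delta}C'(\Delta_1)$. Both differentials are triangular in the same sense. By $(*)$, applied to the mapping cone, it suffices to show that the diagonal blocks $\Phi_\Delta\colon C(\Delta)\to C'(\Delta)$ are $\Lambda$-equivariant chain equivalences with bounds independent of $\Delta$.

Each block lies over the star of $\Delta$, so only the bounds in the direction of $P$ matter. Up to a shift of degree, $C(\Delta)=C^*(F_\Delta)$. Consider
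\[
\rho\colon C'(\Delta)\subset C_*\bigl(D(\Delta),\partial D(\Delta)\bigr)\otimes C_*(F_\Delta)\longrightarrow C_*(F_\Delta),
\]
where the second map takes the coefficient of one chosen top simplex of $D(\Delta)$. This map is an equivalence of $\IZ$-complexes tensored with the identity. The inclusion is triangular, with diagonal blocks $C_*(F_{\Delta'})\subset C_*(F_\Delta)$. These are equivalences and fall into finitely many $\Gamma$-orbits. By $(*)$, $\rho$ is an equivalence with bounds independent of $\Delta$.

Exactly one full flag in $\Delta$ is sent onto $\Delta$ by the last vertex map. Together with the chosen simplex of $D(\Delta)$ it spans a top simplex $\Delta'$ of $\calt'$, and
\[
\rho\,\Phi_\Delta=\pm(-\cap z_{\Delta'}).
\]
Fix a fundamental cycle of $F_\sigma/\Lambda$ for each of the finitely many orbits of simplices $\sigma$. Up to sign, $z_{\Delta'}$ differs from the relevant one by a boundary. The cap product with a chain has a bound that does not depend on the chain. So $\rho\Phi_\Delta$ is homotopic, with a uniform bound, to one of finitely many chain equivalences. Theorem~\ref{the:duality} follows. \qed

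\section{Proof of the Vanishing Theorem~\ref{the:vanishing}}\label{sec:vanishing}

Let $\bfE$ be $\bfK$ or $\bfL$, now regarded as a functor of additive categories with involution. It preserves equivalences, vanishes on categories with an Eilenberg swindle, and takes Karoubi filtrations to cofiber sequences; see~\cite{CP} or~\cite[Theorem~5.1]{BL12}.

For a subcomplex $A\subset B$, let $X_A\subset X$ be the part over $A$. Let $\calo(A)\subset\calo$ consist of the objects supported within bounded distance of $X_A\cup\partial X$. Each inclusion among these categories is a Karoubi filtration, obtained by splitting objects according to their supports. We have $\calo(B)=\calo$, and $\calo(\emptyset)$ is equivalent to the category of finitely generated free $\IZ\Gamma$-modules.

\begin{lemma}\label{lem:cofiber}
There is a cofiber sequence
\[
\hocolim_\sigma\bfE(Y_\sigma)\xrightarrow{\ \alpha_\bfE\ }\bfE(\calo(\emptyset))\longrightarrow\bfE(\calo),
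\]
whose second map is induced by the inclusion.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slide}, a point of large height that is close to both $X_A$ and $X_{A'}$ is close to $X_{A\cap A'}$. So $\calo(A)\cap\calo(A')=\calo(A\cap A')$, and
\[
\calo(A)/\calo(A\cap A')\to\calo(A\cup A')/\calo(A')
\]
is an equivalence. Thus $\bfD(A)=\bfE(\calo(A)/\calo(\emptyset))$ takes unions to homotopy pushouts and vanishes on $\emptyset$. Induction over the simplices gives $\hocolim_\sigma\bfD(\sigma)\simeq\bfD(B)$.

The space $X_\sigma$ is the disjoint union of its parts over the lifts of $\sigma$. Let $\calo'(\sigma)$ consist of the objects supported in $X_\sigma$ and the morphisms that respect this decomposition. Let $\calo'_0(\sigma)$ be its subcategory of objects of bounded height. Both are functors of $\sigma$, and they have three properties.

First, forgetting positions is a natural equivalence from $\calo'_0(\sigma)$ to the finitely generated free modules over the transport groupoid of the $\Gamma$-set $S_\sigma$. So $\bfE(\calo'_0(\sigma))\simeq\bfE(Y_\sigma)$.

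Second, points of heights $t$ and $t'$ over different lifts have distance at least $t+t'$. So a bounded morphism mixes different lifts only at bounded height, and $\calo'(\sigma)/\calo'_0(\sigma)\to\calo(\sigma)/\calo(\emptyset)$ is an equivalence.

Third, the part of $X_\sigma$ over one lift $\wt\sigma$ is $\Lambda$-equivariantly coarsely equivalent to the product of $\Lambda$ with the orthant $\{tb\mid b\in\wt\sigma,\ t\ge0\}$. Translation of the orthant by a vertex gives an Eilenberg swindle on $\calo'(\sigma)$ that commutes with the involution.

Hence $\bfD(\sigma)\simeq\Sigma\bfE(Y_\sigma)$, naturally in $\sigma$. Under this equivalence the connecting map $\bfD(\sigma)\to\Sigma\bfE(\calo(\emptyset))$ is induced by $Y_\sigma\subset Y$. Passing to the homotopy colimit identifies the connecting map $\bfD(B)\to\Sigma\bfE(\calo(\emptyset))$ with $\Sigma\alpha_\bfE$.
\end{proof}

Proposition~\ref{pro:assembly} now gives
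\[
L_*^{\langle-\infty\rangle}(\calo)=0,\qquad K_i(\calo)\cong\caln_i .
\]
The second isomorphism respects the involutions, because it is induced by the inclusion $\calo(\emptyset)\subset\calo$. For $i\le0$ there are exact Rothenberg sequences~\cite[\S17]{Ra}
\[
\widehat H^{k+1}(\IZ/2;\wt K_i(\calo))\to L_k^{\langle i+1\rangle}(\calo)\to L_k^{\langle i\rangle}(\calo)\to\widehat H^k(\IZ/2;\wt K_i(\calo)).
\]
Here $L^{\langle1\rangle}=L^h$, and $L^{\langle-\infty\rangle}$ is the colimit as $i\to-\infty$. We have $\wt K_i=K_i$ for $i<0$, while $\wt K_0(\calo)$ is the $K_0$-group of the idempotent completion modulo the classes of objects of $\calo$.

These classes are zero. For an object $Q$, the sum $Q^\infty$ of its copies raised in height by $0,1,2,\dots$ is again an object, and $Q\oplus Q^\infty\cong Q^\infty$ with bound $1$. So $\wt K_i(\calo)\cong\caln_i$ for all $i\le0$. All the Tate groups vanish, and $L^h_k(\calo)\cong L^{\langle-\infty\rangle}_k(\calo)=0$. \qed

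\section{Proof of the Cobordism Theorem~\ref{the:cobordism}}

\subsection{Surgery}

Let $f\colon M\to E$ be a homotopy inverse of $E\to Y\to M$, and use it to transport the stable normal bundle of $M$ to $E$. Then
\[
f\times\id\colon M\times[0,\infty)\to E\times[0,\infty)=X/\Gamma
\]
is a proper degree one normal map, and a homotopy equivalence on the boundary. By Theorem~\ref{the:duality} it has a bounded surgery obstruction, which is zero by Theorem~\ref{the:vanishing}. Theorem~\ref{the:surgery} gives a manifold $W_0$ with $\partial W_0=M$ and a proper bounded homotopy equivalence
\[
g=(g_E,h)\colon W_0\to E\times[0,\infty)
\]
that extends $f$. Let $g'$ be a bounded homotopy inverse, and let $R$ bound the homotopies. By~\eqref{eq:height}, their tracks change the height by at most $R$, and their diameters in $B$ tend uniformly to $0$ as the height grows. Put $\varphi=jg_E$ and $e=\widehat p\varphi$. Then $e|_M\simeq p$.

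\subsection{Completing the end}

We check the hypotheses of Theorem~\ref{the:Quinn}(i). Given $U$ and $\delta$, choose $T$ so large that all points of height at least $T-2R$ lie in $U$, and that tracks starting at such heights have diameter less than $\delta$ in $B$.

For (a), first run the homotopy from the identity to $g'g$, cut off so that it is stationary on $\{h\le T\}$ and complete on $\{h\ge T+1\}$. Then move $g'g(v)$, for $h(v)\ge T+1$, along the path $g'(g_E(v),t)$ as $t$ decreases from $h(v)$ to $T+1$. The final image lies in the compact set $\{h\le T+1+R\}$.

For (b), let $j'$ be a $\delta$-inverse of $j$, given by Lemma~\ref{lem:model}. Put $\beta(y)=g'(j'(y),T)$ and $U'=\{h>T\}$. Then $\varphi\beta\simeq jj'\simeq\id_Y$. On $U'$ we have, within $U$,
\[
\beta\varphi\simeq g'(g_E(-),T)\simeq g'g\simeq\id .
\]
All these are $\delta$-homotopies.

The end of $W_0$ has the same fundamental group $\Gamma$ as $W_0$. By the sum formula, its Siebenmann obstruction is therefore the finiteness obstruction of $W_0\simeq M$, which is zero. By Proposition~\ref{pro:assembly}(iii) the obstruction in $H_0(B;\bfWh)$ vanishes too. So $e$ extends to a compact manifold $W=W_0\cup N$ with boundary $M\sqcup N$.

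Given $\delta$, take a collar of $N$ whose lines have diameter less than $\delta$ in $B$. Apply (b) with $U$ the collar minus $N$. Let $\iota\colon N\to U'$ push $N$ into the collar, and let $r\colon U\to N$ be the collar projection. Then $\varphi\iota$ and $r\beta$ are mutually inverse $\delta$-equivalences between $N$ and $Y$. By Lemma~\ref{lem:control}(i), $e|_N$ is a MAF.

Finally, $\varphi$, $\varphi|_M$ and $\varphi\iota$ are all homotopy equivalences. Hence so are the inclusions of $M$ and $N$ into $W$. \qed

\section{Manifolds of dimension at most three}\label{sec:low}

For $n\le3$ we show that $p$ is always homotopic to a fiber bundle projection. We may assume $m\ge1$. By Gottlieb's theorem, $\overline M$ is a Poincar\'e complex of dimension $n-m\le2$. It is therefore homotopy equivalent to a closed manifold $F$, see~\cite{Wa,EM,EL}.

The bundle $Y\to B$ is fiber homotopy equivalent to a bundle $M'\to B$ with fiber $F$. This is clear if $F$ is a point. If $F=S^1$, it holds because $O(2)$ is homotopy equivalent to the monoid of self-equivalences of $S^1$. If $F$ is a surface, then $B=S^1$ and the monodromy is homotopic to a homeomorphism.

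Suppose $F$ is aspherical. Then $M\simeq M'$ is a homotopy equivalence of closed aspherical manifolds of dimension at most three. It is homotopic to a homeomorphism. In dimension three this is the rigidity theorem that follows from geometrization; see~\cite[Section~2.1]{AFW}, and~\cite{He} for the non-orientable case.

Otherwise $F$ is $S^2$ or $\IR P^2$, the base is $S^1$, and $\Gamma$ is $\IZ$ or $\IZ\times\IZ/2$. By geometrization and~\cite[p.~457]{Sc}, $M$ is an $S^2$-bundle over $S^1$ or is $\IR P^2\times S^1$. Up to sign, $\Gamma$ has only one epimorphism onto $\IZ$. So $p$ is homotopic to the bundle projection, or to its composite with a reflection of $S^1$. \qed

\end{document}
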